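\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\bu}{\mathbf u}
\newcommand{\moy}[1]{\langle #1\rangle}

\title{Correlation functions by the maximum principle:\\ the twisted XXX spin chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Niccoli, Pei and Terras showed by Separation of Variables that the
zero-temperature correlation functions of the twisted XXX spin-1/2 chain tend
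to the multiple integrals known for the periodic chain. We give a short,
self-contained proof which constructs no eigenvector and uses no determinant
formula. The maximum principle shows that an auxiliary spin crossing the chain
forgets its initial state. It follows that every limit point of the density
matrix obeys a difference equation between the two edges of a strip. For states
with the ground-state density of Bethe roots, positivity forces the limit to be
holomorphic inside the strip, and Liouville's theorem then identifies it with
the multiple integral. Homogeneous and inhomogeneous chains, and diagonal and
non-diagonal twists, are treated together.
\end{abstract}

\section{Introduction}

The aim of this paper is a simple proof of the main result of Niccoli, Pei and
Terras \cite{NPT}: in the thermodynamic limit, the elementary blocks of the
zero-temperature correlation functions of the XXX chain do not depend on the
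boundary twist, and are given by explicit multiple integrals.

These integrals were first found on the infinite lattice \cite{JM95,JM96}. They
were derived from the finite chain by algebraic Bethe Ansatz in \cite{KMT00},
and by Separation of Variables, for non-diagonal twists, in \cite{NPT}. Both
derivations have three stages. The action of local operators on an eigenstate
is expanded as a multiple sum, each term is evaluated by a determinant of
Slavnov type \cite{Sla89,KMNT16}, and the Gaudin matrix is inverted
asymptotically. In \cite{NPT} one must also convert sums over inhomogeneities
into sums over Bethe roots, and discard the contributions of poles at infinity.
These additional steps can be bypassed by diagonalizing the twist and using the
$\mathfrak{sl}_2$ invariance of the integrals \cite{BJMST}. This is the shortest
route we can assemble from the literature, and it still goes through all three
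stages. The last one is delicate, because the roots fill an unbounded line and
the summands are unbounded.

A second line of work rests on the reduced quantum Knizhnik--Zamolodchikov (qKZ)
equation. Boos, Jimbo, Miwa, Smirnov and Takeyama \cite{BJMST} characterized the
integrals by this equation together with exchange and reduction relations, pole
positions and asymptotics, the analytic properties being read off from the
integrals themselves. Aufgebauer and Kl\"umper \cite{AK} showed that on a finite
lattice the equation holds at finitely many points, and solved this discrete
system with the operators of \cite{BJMST}. More recently, Fukai \cite{Fuk} gave
an elementary derivation of factorized formulas at short distances, and Ryan
\cite{Rya} proved convergence of the periodic ground state by probabilistic
means. Neither of these two works derives the integrals.

We follow the second line, but obtain both the equation and the analyticity
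directly from the finite chain. There are three steps.
\begin{enumerate}
\item One estimate on the monodromy matrix (Proposition~\ref{p:forget}) gives
limit points of the density matrix and the reduced qKZ equation, for all
eigenstates and all unitary twists.
\item The density of roots gives the average of a non-negative two-site
function, and this average is zero. The resulting two-site function makes the
norm of a contour integral vanish, which gives analyticity for any number of
sites.
\item An analytic solution of the equation is determined by its partial trace,
and the multiple integral is such a solution.
\end{enumerate}
None of the three stages above is needed. We use only the Yang--Baxter equation,
unitarity, crossing and elementary complex analysis.

Several ingredients are borrowed. Proposition~\ref{p:inverse} is the solution of
the quantum inverse problem \cite{KMT99,MT00}. The density matrix with free
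spectral parameters is that of \cite{GKS,AK}, and our derivation of the
difference equation extends the one of \cite{AK} to all real arguments.
Proposition~\ref{p:forget} is an operator-norm form of the inversion relation
\cite{Str} and of the quasi-locality studied in \cite{IMP}; loss of memory under
partial swaps also appears in \cite{Zim}. The link between the symmetric
two-site function and conserved charges is known \cite{Poz}.
Proposition~\ref{p:unique} is a variant, with fewer hypotheses, of the
uniqueness result of \cite{BJMST}, and Proposition~\ref{p:integral} uses the
standard technique for qKZ integrals \cite{JM96,TV}. All these statements are
proved below.

Section~\ref{s:model} introduces the model, and section~\ref{s:gs} describes the
states and states the theorem. Section~\ref{s:est} contains the estimates and
section~\ref{s:finite} the finite-size identities. The theorem is proved in
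section~\ref{s:limit} for unitary twists and in section~\ref{s:twist} in general.

\section{The twisted XXX model}\label{s:model}

Let $V=\CC^2$, with matrix units $E^{ab}$. Let $P$ be the permutation of
$V\otimes V$ and $P^-=(1-P)/2$. We normalize the $R$-matrix as
\begin{equation}
 R(u)=\frac{r(u)}{\kappa(u)},\qquad r(u)=\frac{u-iP}{u-i},\qquad
 \kappa(u)=\frac{\Gamma(1-\frac{iu}2)\,\Gamma(\frac12+\frac{iu}2)}
                {\Gamma(1+\frac{iu}2)\,\Gamma(\frac12-\frac{iu}2)} .
\end{equation}
The scalar factor satisfies
\begin{equation}\label{kappa}
 \kappa(u)\kappa(-u)=1,\qquad \kappa(u)\kappa(u+i)=-\frac{u+i}{u}.
\end{equation}
In $|\Im u|<2$ it has only a simple pole at $i$ and a simple zero at $-i$, and
$|\kappa|\to1$ at infinity by Stirling's formula. Hence $R$ is holomorphic and
bounded for $-\frac12\le\Im u\le1$. For an operator $A$ on an auxiliary space
$V_0$ tensored with any other space, put
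$\widetilde A=\tr_0A-A=\sigma^y_0A^{t_0}\sigma^y_0$. Since $\widetilde P=1-P$,
\begin{equation}\label{Rprop}
 R(0)=P,\qquad R(u)^{-1}=R(-u)=R(\bar u)^\dagger,\qquad
 R(u+i)=-\widetilde{R(u)^{-1}} .
\end{equation}

For real $y_1,\dots,y_L$ we write
\begin{equation}\label{t}
 t(u)=R_{0L}(u-y_L)\cdots R_{01}(u-y_1).
\end{equation}
By the Yang--Baxter equation, permuting the $y_n$ conjugates $t(u)$ by a unitary
operator on $V^{\otimes L}$ which does not depend on $u$. We call this
\emph{reordering} the sites. The chain of length $N$ with real inhomogeneities
$x_1,\dots,x_N$ and twist $K$ has monodromy and transfer matrices
\begin{equation}
 T_0(u)=K_0\,R_{0N}(u-x_N)\cdots R_{01}(u-x_1),\qquad \cT(u)=\tr_0T_0(u).
\end{equation}
Up to a scalar factor these are the operators of \cite{NPT}, with $\eta=-i$,
$\lambda=u-i/2$ and $\xi_n=x_n-i/2$. For two auxiliary spaces,
\begin{equation}\label{RTT}
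 R_{12}(u-v)\,T_1(u)\,T_2(v)=T_2(v)\,T_1(u)\,R_{12}(u-v),
\end{equation}
so the $\cT(u)$ commute.

Suppose that $K\in SU(2)$. Then $T(u)$ is unitary for real $u$, and \eqref{Rprop}
gives
\begin{equation}\label{cross}
 T(\bar u)^\dagger=T(u)^{-1}=(-1)^N\,\widetilde T(u+i).
\end{equation}
In particular $\cT(\bar u)^\dagger=(-1)^N\cT(u+i)$, so the transfer matrices are
normal and have a common orthonormal eigenbasis. Each eigenvalue $\tau(u)$ is
bounded on the strip $S=\{0\le\Im u\le1\}$, and has modulus at most $2$ on both
edges. By the maximum principle,
\begin{equation}\label{two}
 |\tau(u)|\le2,\qquad u\in S .
\end{equation}

\section{The ground state and the main result}\label{s:gs}

Let $K$ be any invertible diagonalizable matrix whose eigenvalues satisfy
$|\mathsf k_1|=|\mathsf k_2|$. This includes the twists treated in \cite{NPT},
whose scalar product formula requires in addition $\mathsf k_1\ne\mathsf k_2$.
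Write $K=c\,\gamma K'\gamma^{-1}$ with $c\in\CC$ and $K'\in SU(2)$, taking
$\gamma=1$ if $K$ is unitary. Up to the factor $c$, the transfer matrices for
$K$ and $K'$ are conjugate by $\gamma^{\otimes N}$. A normalized eigenvector
$\Psi$ of the latter thus gives right and left eigenvectors of the former, and
the mean value
\begin{equation}\label{mean}
 \moy X=\langle\Psi|\,(\gamma^{-1})^{\otimes N}X\,\gamma^{\otimes N}|\Psi\rangle .
\end{equation}
In the setting of \cite{NPT} the spectrum is simple, so this is the mean value
considered there.

The states of interest are specified by their Bethe roots $q_j$. These are the
zeros of a polynomial $Q$ of degree at most $N$ which solves Baxter's equation
with the eigenvalue $\tau$. With $\lambda=u-i/2$, this equation reads
\begin{equation}\label{TQ}
\begin{gathered}
 \tau(u)\prod_{n}\kappa(u-x_n)
 =\frac{Q(\lambda+i)}{Q(\lambda)}\,\bigl[\mathsf k_2+\mathsf k_1\mathfrak a(\lambda)\bigr],\\
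 \mathfrak a(\lambda)=\frac{Q(\lambda-i)}{Q(\lambda+i)}
 \prod_n\frac{\lambda-x_n+i/2}{\lambda-x_n-i/2}.
\end{gathered}
\end{equation}
Let $\frac1N\sum_n\delta_{x_n}$ converge weakly to a probability measure $\nu$ on
$\RR$. Put $\rho(\lambda)=1/(2\cosh\pi\lambda)$ and $\rho_{\rm tot}=\rho*\nu$.
We say that a sequence of eigenstates \emph{has root density} $\rho_{\rm tot}$ if
\begin{equation}\label{hyp}
 \frac1N\sum_jf(q_j)\longrightarrow\int_\RR f(q)\,\rho_{\rm tot}(q)\,dq
\end{equation}
for every compactly supported continuous $f$ on $\CC$. This is the description
of the ground state used in \cite{NPT}, and it allows $o(N)$ holes or complex
roots. Since $\rho$ has Fourier transform $1/(2\cosh\frac k2)$, we have, for real
$\lambda$ and $|\Im u|<\frac12$,
\begin{gather}
 2\pi\rho(\lambda)=\frac1{\lambda^2+1/4}-\int_\RR\frac{2\rho(q)\,dq}{(\lambda-q)^2+1},
 \label{lieb}\\
 i\,\frac{\kappa'(u)}{\kappa(u)}=\int_\RR\frac{e^{iku}\,dk}{1+e^{|k|}}
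 =\int_\RR\frac{\rho(q)\,dq}{(u-q)^2+1/4}.\label{kapparho}
\end{gather}

We now define the integrals. Given $\boldsymbol\epsilon\in\{1,2\}^{2m}$,
introduce a variable $\mu_j\in\RR+i/2$ for each $j$ with $\epsilon_{2j-1}=1$, and
a variable $\mu'_j\in\RR-i/2$ for each $j$ with $\epsilon_{2j}=2$. Set
$I_{\boldsymbol\epsilon}=0$ unless there are exactly $m$ variables. In that case
list them as $\lambda_1,\dots,\lambda_m$, first the $\mu'_j$ by decreasing $j$,
then the $\mu_j$ by increasing $j$, and set
\begin{multline}\label{I}
 I_{\boldsymbol\epsilon}(u_1,\dots,u_m)
 =\prod_{k<l}\frac{\sinh\pi(u_k-u_l)}{u_k-u_l}
 \int\prod_j w^+_j(\mu'_j)\frac{d\mu'_j}{2i}\,\prod_j w^-_j(\mu_j)\frac{i\,d\mu_j}{2}\\
 \times\prod_{a>b}\frac{\sinh\pi(\lambda_a-\lambda_b)}{\lambda_a-\lambda_b-i}\,
 \prod_{a,k}\frac1{\sinh\pi(\lambda_a-u_k)},
\end{multline}
where $w^\pm_j(\mu)=\prod_{k<j}(\mu-u_k\pm i)\prod_{k>j}(\mu-u_k)$. Let
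$I(u_1,\dots,u_m)\in\End V^{\otimes m}$ be the matrix with entry
$I_{\boldsymbol\epsilon}$ in row $(\epsilon_2,\epsilon_4,\dots)$ and column
$(\epsilon_1,\epsilon_3,\dots)$.

\begin{theorem}
Fix $K$, $m$ and real $x_1,\dots,x_m$, not necessarily distinct. For every
sequence of eigenstates with root density $\rho_{\rm tot}$ and every
$\boldsymbol\epsilon\in\{1,2\}^{2m}$,
\begin{equation}
 \lim_{N\to\infty}\Bigl\langle\,\prod_{j=1}^mE_j^{\epsilon_{2j-1}\epsilon_{2j}}\Bigr\rangle
 =I_{\boldsymbol\epsilon}(x_1,\dots,x_m).
\end{equation}
In particular the limit does not depend on $K$.
\end{theorem}

Shifting all variables by $-i/2$ turns \eqref{I} into the inhomogeneous formula
of \cite[section 6.2]{NPT}, selection rule included. Their homogeneous formula is
the case $x_j=0$.

Until section~\ref{s:twist} we assume $K\in SU(2)$, so that
$\moy X=\langle\Psi|X|\Psi\rangle$. Estimates on operators refer to the operator
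norm.

\section{Estimates on the monodromy and transfer matrices}\label{s:est}

\subsection{Loss of memory of the auxiliary spin}

\begin{prop}\label{p:forget}
Let $X\in\End V_0$ and $|\Im u|\le\frac12$, and let $Y$ be $t(u)Xt(u)^{-1}$ or
$t(u)^{-1}Xt(u)$. With an absolute constant $C$,
\begin{equation}
 \bigl\|Y-\tfrac12\tr_0Y\bigr\|\le C\,\|X\|\,\beta_L(u),\qquad
 \beta_L(u)=\prod_{n=1}^L\Bigl|\tanh\frac\pi2(u-y_n)\Bigr| .
\end{equation}
\end{prop}

\begin{proof}
Since $R(u)^{-1}=R(-u)$, it suffices to treat $tXt^{-1}$, with $X$ a Pauli
matrix. From $P_{0n}=\frac12(1+\sum_b\sigma_0^b\sigma_n^b)$ we get
\[
 R_{0n}(z)\,\sigma_0^a\,R_{0n}(z)^{-1}
 =\sum_c\sigma^c_0\,\ell_n(z)_{ca}+\frac{\sigma_n^a}{z^2+1},\qquad
 \ell_n(z)=\frac{z\,(z-i+i\Sigma_n)}{z^2+1},
\]
where $\Sigma_n$ is the $3\times3$ matrix with entries
$(\Sigma_n)_{ca}=\sigma_n^c\sigma_n^a$. A term acting trivially on $V_0$ is
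unchanged by the later factors of $t$. Therefore
\[
 Y-\tfrac12\tr_0Y=\sum_c\sigma_0^c\Lambda_{ca}(u),\qquad
 \Lambda(u)=\ell_L(u-y_L)\cdots\ell_1(u-y_1).
\]
Now $\Sigma_n$ is Hermitian and $\Sigma_n^2=3\Sigma_n$. So $\ell_n(z)$ is normal,
with eigenvalues $\frac z{z+i}$ and $\frac z{z+i}\cdot\frac{z+2i}{z-i}$, and it is
unitary for $\Im z=-\frac12$. Hence $\|\Lambda_{ca}\|\le1$ on $\Im u=-\frac12$.
The same holds on $\Im u=\frac12$, because $Y(\bar u)=Y(u)^\dagger$. Finally,
$\Lambda_{ca}$ is bounded and holomorphic between these lines, and divisible by
$\prod_n(u-y_n)$. Apply the maximum principle to
$\Lambda_{ca}(u)/\prod_n\tanh\frac\pi2(u-y_n)$, whose denominator has modulus $1$
on both lines.
\end{proof}

The proposition holds equally for $T=K_0t$. Expanding in Pauli matrices, it also
holds when $X$ acts on further spaces on which $t$ does not act.

Call a sequence of chains of lengths $L\to\infty$ \emph{tame} if the $y_n$ with
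$n\le L/2$ stay in a fixed bounded set. Then $\beta_L\to0$ exponentially fast,
locally uniformly in $|\Im u|<\frac12$. The chains of the theorem become tame
after reordering.

\begin{cor}\label{c:forget}
(i) Every eigenvalue $\theta$ of the transfer matrix satisfies
$\theta(u)\overline{\theta(\bar u)}=1+O(\beta_L(u))$ for $|\Im u|\le\frac12$.

(ii) For tame chains, locally uniformly in $u\in\RR$, we have $T^{-1}T'=Z+O(1)$,
where $Z$ acts trivially on $V_0$.
\end{cor}

\begin{proof}
(i) For $X=E^{bc}$ the proposition reads
$T_{ab}(T^{-1})_{cd}=\frac12\delta_{ad}\tr_0(TE^{bc}T^{-1})+O(\beta_L)$. Put
$b=a$, $d=c$ and sum. By \eqref{cross} this gives
$\cT(u)\cT(\bar u)^\dagger=1+O(\beta_L)$.

(ii) Let $t_n$ be the product of the $n$ rightmost factors of \eqref{t}. Then
\begin{equation}\label{logder}
 T^{-1}T'=t^{-1}t'=\sum_nt_{n-1}^{-1}\,h_n\,t_{n-1},\qquad
 h_n=(R^{-1}R')_{0n}(u-y_n).
\end{equation}
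The $h_n$ are uniformly bounded, and $h_n$ commutes with operators on the sites
before $n$. Hence $[h_n,t_{n-1}\sigma_0^at_{n-1}^{-1}]=O(\beta_{n-1})$. Tameness
bounds $\sum_n\beta_{n-1}$, so $[T^{-1}T',\sigma_0^a]=O(1)$ for each $a$, and we
can take $Z=\frac12\tr_0(T^{-1}T')$.
\end{proof}

\subsection{Eigenvalues in the thermodynamic limit}

\begin{prop}\label{p:dich}
For tame chains, let $g_L$ be any convex combination of the functions
$\frac1L\log\theta$, where $\theta$ runs over the eigenvalues and
$|\Im\log\theta(0)|\le\pi$. Every subsequence of $(g_L)$ has a limit point $g$,
locally uniformly in $|\Im u|<\frac12$. Either $g=0$, or both $\Re g<0$ for
$\Im u>0$ and $-ig'>0$ on $\RR$.
\end{prop}

\begin{proof}
By Corollary~\ref{c:forget}(i), $g_L$ is holomorphic on any given compact
rectangle for large $L$, $\Re g_L\to0$ on $\RR$, and $g_L(0)\to0$. As $R$ is
bounded, $\Re g_L$ is uniformly bounded above, so Montel's theorem applies. By
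\eqref{two}, $\Re g\le0$ above the real axis. If $g\ne0$, it is not constant, and
this inequality is strict. Moreover $g'$ has no real zero, since near such a zero
$\Re g$ would take both signs above the axis. The Cauchy--Riemann equations give
the sign of $-ig'$.
\end{proof}

The next statement is the only place where Bethe roots are used.

\begin{cor}\label{c:roots}
For eigenstates with root density $\rho_{\rm tot}$, we have
$\tau'(u)/\tau(u)=o(N)$ for real $u$.
\end{cor}

\begin{proof}
We show that every limit point $g$ of $\frac1N\log\tau$ vanishes. For a disc $B$,
the map $q\mapsto\log\bigl|\frac{\,\cdot\,-q\pm i}{\,\cdot\,-q}\bigr|$ is
continuous from $\CC$ to $L^1(B)$ and tends to zero at infinity. So \eqref{hyp}
holds for it in $L^1(B)$, and hence almost everywhere along a subsequence.

Take $0<\Im u<\frac12$ and $\lambda=u-i/2$. Integrating \eqref{kapparho} gives
$\int\rho(q)\log\bigl|\frac{\lambda-q+i}{\lambda-q}\bigr|\,dq=\log|\kappa(u)|$.
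Thus \eqref{TQ} yields
$\frac1N\log|\tau|=\frac1N\log|\mathsf k_2+\mathsf k_1\mathfrak a|+o(1)$ almost
everywhere. Also, almost everywhere,
\[
 \frac1N\log|\mathfrak a(\lambda)|\to
 \int\log\Bigl|\frac{\lambda-x+i/2}{\lambda-x-i/2}\Bigr|\,d\nu(x)
 +\int\log\Bigl|\frac{\lambda-q-i}{\lambda-q+i}\Bigr|\,\rho_{\rm tot}(q)\,dq .
\]
The right side vanishes for real $\lambda$, where its derivative in $\Im\lambda$
is $2\pi\rho_{\rm tot}>0$ by \eqref{lieb}. It is therefore negative on an open
set just below the real $\lambda$-axis. Almost everywhere on this set
$\mathfrak a\to0$, so $\Re g(u)=0$. Proposition~\ref{p:dich} gives $g=0$.
\end{proof}

\section{Finite-size correlation functions}\label{s:finite}

From now on $1,2,\dots$ label auxiliary spaces and $1',2',\dots$ the sites of the
chain. For any $m$ and $\bu=(u_1,\dots,u_m)$, put
\begin{equation}
 W=T_1(u_1)\cdots T_m(u_m),\qquad
 D_N(\bu)=\frac{\moy W}{\tau(u_1)\cdots\tau(u_m)}\in\End V^{\otimes m}.
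\end{equation}
By Corollary~\ref{c:forget}(i), $|\tau(x_n)|=1$, and $|\tau|\to1$ locally
uniformly on $\RR$. Reordering the chain does not change $D_N$. Two further
properties are immediate.
\begin{itemize}
\item \emph{Exchange.} By \eqref{RTT}, conjugation by $R_{j,j+1}(u_j-u_{j+1})$
interchanges the factors $T_j(u_j)$ and $T_{j+1}(u_{j+1})$ in $D_N$.
\item \emph{Reduction.} The trace over the first or the last space deletes the
corresponding argument.
\end{itemize}

\begin{prop}\label{p:inverse}
Let $\bu=(x_1,\dots,x_m)$. If $X$ acts on the spaces $1,\dots,m$ and $X'$ is its
copy on $1',\dots,m'$, then $WX=X'W$. Consequently
$\moy{X'}=\tr[D_N(x_1,\dots,x_m)X]$.
\end{prop}

\begin{proof}
Write $W=W^{\rm out}\,\Pi_m$, where $\Pi_m$ collects the factors
$R_{jk'}=R_{jk'}(x_j-x_k)$ with $k\le m$, and $W^{\rm out}$ commutes with $X'$. It
suffices to show that $\Pi_m=\prod_{j\le m}P_{jj'}$. We have
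\[
 \Pi_m=(R_{1m'}\cdots R_{m-1,m'})\;\Pi_{m-1}P_{mm'}\;(R_{m,(m-1)'}\cdots R_{m1'}).
\]
By induction the middle factor swaps primed and unprimed spaces. Moving it to
the right turns the last bracket into the inverse of the first.
\end{proof}

The two-site quantities we need are
\begin{gather}
 p_N(u,v)=\tr[D_N(u,v)P^-],\qquad
 p_*(z)=\frac i2\,(z^2+1)\,\frac{\kappa'(z)}{\kappa(z)},\\
 \phi_N(u,v)=-i\tr\bigl[D_N(u,v)\,(R^{-1}R')(u-v)\bigr]
 =2\,\frac{p_*(u-v)-p_N(u,v)}{(u-v)^2+1}.
\end{gather}
The function $p_*$ is even, real on $\RR$, and holomorphic with polynomial growth
for $|\Im z|\le1$. By exchange, $p_N$ and $\phi_N$ are symmetric.

\begin{prop}
With $t$ as in \eqref{t}, acting on the auxiliary spaces $0,1,\dots,L$,
\begin{gather}
 \tr\bigl[D_N(u,y_1,\dots,y_L)\,t(u)^{-1}t'(u)\bigr]=i\sum_{n=1}^L\phi_N(u,y_n),
 \label{sum1}\\
 \frac{\tau'(u)}{\tau(u)}=i\sum_{n=1}^N\phi_N(u,x_n).\label{sum2}
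\end{gather}
\end{prop}

\begin{proof}
Insert \eqref{logder}. By exchange, conjugating $D_N$ by $t_{n-1}$ brings $u$ just
before $y_n$. The other spaces are then removed by reduction from both ends,
which gives \eqref{sum1}. Now take $L=N$ and $y_n=x_n$. By
Proposition~\ref{p:inverse}, the left side of \eqref{sum1} is
$\moy{\tr_0(T\,T^{-1}T')}/\tau=\tau'/\tau$.
\end{proof}

\section{Infinite-size correlation functions}\label{s:limit}

\subsection{Limit points and the reduced qKZ equation}

For $\bu\in\RR^m$, let $s(u)=r_{0m}(u-u_m)\cdots r_{01}(u-u_1)$. On
$\End(V_0\otimes V^{\otimes m})$ define
\begin{equation}\label{A}
 \cA(u)X=\widetilde{s(u)X}\;\widetilde{s(u)^{-1}}
 =\widetilde{s(u)X}\;s(u+i)\prod_k\frac{u-u_k}{u-u_k+i}.
\end{equation}
This map is rational in $u$, with poles only at $u_k\pm i$, and
$\cA(\infty)X=\widetilde X$.

\begin{prop}\label{p:limit}
Every subsequence has a further subsequence along which, for all $m$, $D_N$
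converges locally uniformly on $\RR^m$ to a continuous family $D$ of density
matrices. Along it, for real $u$ and $\bu$,
\begin{equation}\label{qKZ}
 D_N(u+i,\bu)\longrightarrow\cA(u)\,D(u,\bu).
\end{equation}
\end{prop}

\begin{proof}
Reorder the chain to make it tame, and cut it into $m$ consecutive blocks, each
containing at least $\lfloor N/2m\rfloor$ sites of the first half. Then
$W=K^{\otimes m}W^{(m)}\cdots W^{(1)}$, where
$W^{(k)}=t_1^{(k)}(u_1)\cdots t_m^{(k)}(u_m)$ is built from block $k$. Let $X$ act
on the auxiliary spaces. By Proposition~\ref{p:forget}, conjugation by $W^{(1)}$
makes it trivial on $V_m$, up to $o(1)$. The result commutes with $t^{(2)}_m$, so
conjugation by $W^{(2)}$ makes it trivial on $V_{m-1}$ as well, and so on. Hence
$WXW^{-1}=Z+o(1)$ with $Z=2^{-m}\tr_{1\dots m}(WXW^{-1})$. Taking the auxiliary
trace of $WX=ZW+o(1)$, we obtain
\[
 \tr[D_N(\bu)X]=2^{-m}\bigl\langle\tr_{1\dots m}(WXW^{-1})\bigr\rangle+o(1),
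\]
locally uniformly on $\RR^m$. As $W$ is unitary, the first term on the right is a
positive normalized functional of $X$. Its derivative in $u_m$ is $O(1)$ by
Corollary~\ref{c:forget}(ii). Exchange brings any variable to the last place, so
$\|D_N(\bu)-D_N(\mathbf v)\|\le C|\bu-\mathbf v|+o(1)$ on compact sets. The first
claim follows from the Arzel\`a--Ascoli theorem.

For the second, write $T=T_0(u)$. Proposition~\ref{p:forget} gives
$(T^{-1})_{ab}T_{cd}=\delta_{ad}Z^{bc}+o(1)$ for some operators $Z^{bc}$. Summing
over $a=b$ identifies them, and we find
\[
 (T^{-1})_{ab}\,T_{cd}=\delta_{ad}\,\cT(u)^\dagger\,T_{cb}+o(1).
\]
By \eqref{RTT}, $W\cT(u)=\tr_0(sTWs^{-1})$. Multiply on the left by
$(T^{-1})_{ab}$ and take the mean value:
\[
 \tau(u)\,\moy{(T^{-1})_{ab}W}
 =\overline{\tau(u)}\,\sum_{c,e}s_{ec}\,\moy{T_{cb}W}\,(s^{-1})_{ae}+o(1).
\]
Divide by $|\tau(u)|^2\prod_j\tau(u_j)$. By \eqref{cross}, the left side becomes
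the entry $(a,b)$ of $\widetilde D_N(u+i,\bu)$. The right side tends to
$\sum_e(sD)_{eb}(s^{-1})_{ae}$, which is the entry $(a,b)$ of $\widetilde{\cA D}$.
\end{proof}

We fix such a subsequence, and write $p$ and $\phi$ for the limits of $p_N$ and
$\phi_N$.

\subsection{The two-site function and analyticity}

\begin{prop}\label{p:two}
For eigenstates with root density $\rho_{\rm tot}$, we have $p(u,v)=p_*(u-v)$ on
$\RR^2$.
\end{prop}

\begin{proof}
Fix $v$. The numbers $\phi_N(v,x_n)$ are uniformly bounded for large $N$, since
$|\tau(x_n)|=1$. So \eqref{sum2}, Corollary~\ref{c:roots} and symmetry give
\begin{equation}\label{zero}
 \int\phi(x,v)\,d\nu(x)=0 .
\end{equation}
Now regard $\omega_L=D(v,\dots,v)$ as a state of the periodic chain with
$y_1=\dots=y_L=v$ and transfer matrix $\cT_L=\tr_0t$. As $\omega_L$ is a density
matrix, $g_L=\frac1L\tr[\omega_L\log\cT_L]$ is a convex combination as in
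Proposition~\ref{p:dich}. For real $u$, Corollary~\ref{c:forget}(ii) gives
$t'=tZ+O(1)$, whence $\cT_L'=\cT_LZ+O(1)$. By part (i), $\cT_L^{-1}=O(1)$, so
$\cT_L^{-1}\cT_L'=t^{-1}t'+O(1)$. Evaluate this in the density matrix
$D(u,v,\dots,v)$, whose trace over $V_0$ is $\omega_L$. The limit $N\to\infty$ of
\eqref{sum1} gives
\[
 g_L'(u)=i\,\phi(u,v)+O(1/L).
\]
By Proposition~\ref{p:dich}, $\phi(\cdot,v)$ is either identically zero or
everywhere positive. The second case contradicts \eqref{zero}.
\end{proof}

\begin{prop}\label{p:analytic}
For these states and $\bu\in\RR^m$, the function $f(u)=D(u,\bu)$ extends to a
bounded continuous function on $S$, holomorphic inside, with
$f(u+i)=\cA(u)f(u)$ for real $u$.
\end{prop}

\begin{proof}
Define $f$ on $\RR+i$ by the last equation. Then $f$ is bounded and continuous on
$\partial S$, and by \eqref{qKZ} it is the pointwise limit of $D_N(\cdot,\bu)$
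there. Let $\chi(u)=\sqrt{n/\pi}\,e^{-n(u-\zeta)^2}$ with $n\ge1$ and
$\zeta\in\CC$, and consider the covectors
\[
 \Phi_{ab}=\oint_{\partial S}\chi(u)\,\overline{\tau(u)}\,\langle\Psi|\,T_{ab}(u)\,du .
\]
We claim that $\|\Phi_{ab}\|\to0$ as $N\to\infty$. By \eqref{cross} and the
identity $\tr_0[T(u)\widetilde T(w)]=2\tr_{12}[P^-T_1(u)T_2(w)]$,
\begin{gather}
 \sum_{a,b}\|\Phi_{ab}\|^2
 =\oint\!\!\oint k_N(u,v)\,\chi(u)\,du\;\overline{\chi(v)\,dv},\label{gram}\\
 k_N(u,v)=\overline{\tau(u)}\tau(v)\,\moy{\tr_0T(u)T(v)^\dagger}
 =2\,|\tau(u)\tau(v)|^2\,p_N(u,\bar v+i).\notag
\end{gather}
The kernel $k_N$ is Hermitian and uniformly bounded on $\partial S\times\partial S$.
For real $u,w$ and $z=u-w$, Proposition~\ref{p:two} gives $p_N(u,w)\to p_*(z)$.
Next, use \eqref{qKZ} with $m=1$, together with
$\tr[P^-\widetilde Y]=\frac12\tr[PY]$ and $Pr(z)=1-\frac{2z}{z-i}P^-$. This gives
\[
 p_N(w,u+i)=p_N(u+i,w)\longrightarrow
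 \frac{z+2i}{z+i}\Bigl[\frac12-\frac z{z-i}\,p_*(z)\Bigr]=p_*(z+i),
\]
the last equality being the logarithmic derivative of \eqref{kappa}. Thus
$k_N(u,v)\to2p_*(u-\bar v-i)$ on three of the four pairs of edges, and on the
fourth by Hermiticity. This limit is holomorphic in $u\in S$. So \eqref{gram}
tends to zero, by dominated convergence and Cauchy's theorem.

Since $W$ is unitary, also $\Phi_{ab}W|\Psi\rangle\to0$, which means that
$\oint_{\partial S}\chi f\,du=0$. Hence
\[
 F_n(\zeta)=\int_\RR\chi f\,du=\int_{\RR+i}\chi f\,du .
\]
The function $F_n$ is entire and bounded on $S$, and on each edge it is a
Gaussian smoothing of $f$. On $\partial S$ it is therefore bounded by $\sup\|f\|$,
and it tends to $f$ locally uniformly as $n\to\infty$. The maximum principle,
applied to $F_n$ and to $e^{-\zeta^2}(F_n-F_{n'})$, shows that $F_n$ converges
boundedly and locally uniformly on $S$. The limit is the required extension.
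\end{proof}

\subsection{Uniqueness}

\begin{prop}\label{p:unique}
Let $u_1,\dots,u_m$ be real and distinct. Let $f$ be continuous with polynomial
growth on $S$ and holomorphic inside. If $f(u+i)=\cA(u)f(u)$ and $\tr_0f(u)=0$
for real $u$, then $f=0$.
\end{prop}

\begin{proof}
The equation continues $f$ meromorphically to $\Im u>0$, with $\tr_0f=0$
throughout. No pole arises if $s(u)f(u)$ is regular at each point $u_k+i$.
Reordering the spaces $1,\dots,m$ conjugates $s$ and $f$ by a constant matrix, so
we need only check $k=1$. There the condition is $P^-_{01}f(u_1+i)=0$. Write
$s(u_1)=P_{01}\hat s$, where $\hat s$ does not act on $V_0$. Then
$Y=\hat sf(u_1)$ has the form $\sum_a\sigma_0^aY^a$, and
\[
 P^-_{01}\,\widetilde{P_{01}Y}=P^-_{01}\bigl(\tr_0(P_{01}Y)+Y\bigr)
 =P^-_{01}\sum_a(\sigma_1^a+\sigma_0^a)\,Y^a=0 .
\]
By \eqref{A} the condition holds, and $f$ is holomorphic in $\Im u>0$.

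Choose $d$ such that $h(u)=f(u)/(u+i)^d$ is bounded on $S$. By the equation,
$M_n=\sup_{S+in}\|h\|$ is finite for all $n\ge0$. Since $\widetilde h=-h$,
\[
 \|h(u+i)+h(u)\|\le \frac C{|u|}\,\|h(u)\|\qquad\text{for large }\Im u .
\]
Suppose $f\ne0$. Then $M_n>0$ and $M_{n+1}/M_n\to1$. Pick $z_n\in S+in$ with
$\|h(z_n)\|\ge M_n/2$. By Montel's theorem, a subsequence of $h(z_n+\cdot)/M_n$
converges to an entire function bounded by $1$. This function is non-zero and
changes sign under $u\mapsto u+i$, contradicting Liouville's theorem.
\end{proof}

\subsection{Multiple integral representation}

\begin{prop}\label{p:integral}
The matrix $I$ is continuous on $\RR^m$, and
$\tr_1I(u_1,\dots,u_m)=I(u_2,\dots,u_m)$. For $\bu\in\RR^m$, the function
$I(\cdot,\bu)$ extends holomorphically to $S$, with polynomial growth, and
$I(u+i,\bu)=\cA(u)I(u,\bu)$.
\end{prop}

\begin{proof}
\emph{Convergence.} The factors $\sinh\pi z/(z-i)$ in \eqref{I} are entire. We may
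therefore use any horizontal contours with $0<\Im(\mu_j-u_k)<1$ and
$-1<\Im(\mu'_j-u_k)<0$ for all $k$. Let $l_a$ and $v_a$ be the real parts of the
$\lambda$'s and of the $u$'s, each in increasing order. For $a<b$ we have
$(l_b-l_a)+(v_b-v_a)\le|l_b-v_a|+|l_a-v_b|$. So the integrand, prefactor included,
is bounded by a polynomial times $\exp(-\pi\sum_a|l_a-v_a|)$. Hence $I$ is
continuous, and $I(u,\bu)$ is holomorphic for $|\Im u|<1$, with polynomial growth
on closed substrips.

\emph{Partial trace.} The two terms of $\tr_1I$ have the same integrand, with
$\mu_1$ in one and $\mu_1'$ in the other. They combine into $\frac1{2i}\oint$
around the real axis. The factor $w_1^\pm$ cancels all the poles except the one
at $u_1$. The residue there removes every factor containing $u_1$ and leaves
$I(u_2,\dots,u_m)$.

\emph{Exchange.} Formula \eqref{I} uses the order of the spaces twice: for the
rows, through the weights and the listing of the $\mu'_j$, and for the columns,
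through those of the $\mu_j$. Allow these two orders to differ. Suppose that $j$
immediately precedes $k$ in the row order, and put $z=u_j-u_k$. We claim that
left multiplication by $r_{jk}(z)$ interchanges $j$ and $k$ in that order. If
neither carries a variable $\mu'$, this is clear. If exactly one does, it is the
identity
\[
 \frac1{z-i}\begin{pmatrix}z&-i\\-i&z\end{pmatrix}
 \begin{pmatrix}\mu'-u_k\\ \mu'-u_j+i\end{pmatrix}
 =\begin{pmatrix}\mu'-u_k+i\\ \mu'-u_j\end{pmatrix}.
\]
If both do, $r_{jk}$ acts as $1$. Call the two variables $a$ and $b$, in the order
of the list. The two integrands differ through
\[
 (b-u_j)(a-u_k+i)-(b-u_k)(a-u_j+i)=z\,(b-a-i).
\]
This cancels the denominator $b-a-i$, so their difference is antisymmetric in
$a,b$ and integrates to zero. The same computation with $i$ replaced by $-i$
shows that right multiplication by $r_{jk}(z)^{-1}$ interchanges consecutive
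$j,k$ in the column order.

\emph{Difference equation.} Take $\Im u=-\frac12$. By \eqref{A} we must show that
$H=\widetilde G$, where
\[
 G=s(u)\,I(u,\bu)\prod_k(u-u_k),\qquad
 H=I(u+i,\bu)\,s(u+i)^{-1}\prod_k(u+i-u_k).
\]
By exchange, the space $0$ is last for the rows and first for the columns in $G$,
and the reverse holds in $H$. Choose $(\Im\mu,\Im\mu')=(\frac14,-\frac34)$ in $G$
and $(\frac34,-\frac14)$ in $H$, and compare the two integrals.
\begin{itemize}
\item The $2m+1$ hyperbolic sines containing $u$ give a relative sign $-1$.
\item For $j\ge1$ the weights of $\mu_j$ and of $\mu'_j$ agree. They contain the
factors $\mu_j-u-i$ and $\mu'_j-u$, which cancel the only pole between the two
choices of contour.
\item The variable $\mu'_0$ of $H$ has the same place in the list and the same
weight as $\mu_0$ in $G$. This weight, $\prod_k(\mu_0-u_k)$, cancels the poles
between the contours. The measures differ by a sign.
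\item The variable $\mu_0$ of $H$ is last in the list. Substitute
$\mu_0=\mu'_0+2i$. Since
\[
 \frac{\sinh\pi(\mu_0-\lambda)}{\mu_0-\lambda-i}
 =\frac{\sinh\pi(\lambda-\mu_0')}{\lambda-\mu'_0-i},
\]
it becomes first in the list, with weight $\prod_k(\mu'_0-u_k+i)$, like $\mu'_0$ in
$G$. Again the weight cancels the poles between the contours, and the measures
differ by a sign.
\end{itemize}
As matrices on $V_0$, therefore, $H_{11}=G_{22}$, $H_{22}=G_{11}$, $H_{12}=-G_{12}$
and $H_{21}=-G_{21}$. This is $H=\widetilde G$. The equation extends to
$-1<\Im u<0$ by analyticity. As $\cA$ has no pole in $|\Im u|<1$, it continues
$I(\cdot,\bu)$ to $-1<\Im u<2$, with polynomial growth on $S$.
\end{proof}

\begin{proof}[Proof of the theorem for $K\in SU(2)$]
We show that $D=I$ by induction on the number of arguments. With no argument,
both equal $1$. Assume $D(\bu)=I(\bu)$, with distinct real $u_k$. By reduction and
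Propositions~\ref{p:analytic} and~\ref{p:integral}, the difference
$D(\cdot,\bu)-I(\cdot,\bu)$ satisfies the hypotheses of
Proposition~\ref{p:unique}, so it vanishes. Coinciding $u_k$ follow by
continuity. Every limit point of $D_N$ is thus equal to $I$, so $D_N\to I$.
Proposition~\ref{p:inverse} concludes the proof.
\end{proof}

\begin{rem}
For the homogeneous chain, \eqref{hyp} can be replaced by a condition on the
energy. For the twisted Hamiltonian $\sum_n(\vec\sigma_n\cdot\vec\sigma_{n+1}-1)$,
a transfer matrix eigenstate has energy $E=-4Np_N(0,0)$, because $\cT(0)$ is the
twisted translation. As $p_*(0)=\log2$, \eqref{sum2} gives
$\tau'(0)/\tau(0)=2i(N\log2+E/4)$. By Proposition~\ref{p:dich}, the conclusion of
Corollary~\ref{c:roots}, and hence of the theorem, holds whenever
$E/N\to-4\log2$. This is the limiting ground-state energy per site of the
periodic chain \cite{YY,Koz}, and a unitary twist modifies only one bond. The
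result therefore applies to the eigenstates of lowest energy with no assumption
on their Bethe roots.
\end{rem}

\section{Correlation functions with a non-unitary twist}\label{s:twist}

Let finally $K=c\,\gamma K'\gamma^{-1}$ as in section~\ref{s:gs}. The eigenvector
$\Psi$ of the $K'$-twisted chain has the same polynomial $Q$. By the case already
proved, its reduced density matrix tends to $I=I(x_1,\dots,x_m)$. For
$U\in SU(2)$, the same is true of $U^{\otimes N}\Psi$, which is an eigenvector with
the same eigenvalue for the twist $UK'U^{-1}$. So $I$ commutes with every
$U^{\otimes m}$, hence with the total spin, hence with $\gamma^{\otimes m}$. By
\eqref{mean}, for $X$ acting on the first $m$ sites,
\[
 \moy X\longrightarrow\tr\bigl[I\,(\gamma^{-1})^{\otimes m}X\gamma^{\otimes m}\bigr]=\tr[IX].
\]
This completes the proof of the theorem. \qed

\section{Conclusion}

The thermodynamic limit of the XXX correlation functions is fixed by a difference
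equation, which holds for every eigenstate, and by analyticity in a strip, which
follows from the leading exponential order of the transfer matrix eigenvalue. The
twist enters neither condition, and so cannot enter the limit. The argument
needs only weak convergence of the distribution of roots. It relies on unitarity,
and unlike \cite{NPT} it does not produce finite-size formulas in terms of Bethe
roots.

\end{document}
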